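# A short proof that the Erdős–Hajnal relation is consistent with the failure of SCH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garti, Hayut and Shelah proved that $\lambda^+\nrightarrow(\lambda^+,(3)_{\operatorname{cf}\lambda})^2$ is consistent with $2^\lambda>\lambda^+$ for a strong limit singular $\lambda$, including $\lambda=\aleph_\omega$. We show by a short argument that the relation already holds in Woodin's classical model for the failure of the singular cardinals hypothesis (SCH) at $\aleph_\omega$. This also determines the exact consistency strength. The same argument handles every cofinality.

## 1. Introduction

For a singular cardinal $\lambda$, write $\mathrm{EH}(\lambda)$ for the relation
$$\lambda^+\nrightarrow(\lambda^+,(3)_{\operatorname{cf}\lambda})^2 .$$
It says that some $c:[\lambda^+]^2\to\operatorname{cf}\lambda$ has no $0$-homogeneous set of size $\lambda^+$ and no monochromatic triangle of nonzero colour.

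Erdős, Hajnal and Rado proved $\mathrm{EH}(\lambda)$ from $2^\lambda=\lambda^+$; see [5, Theorem 20.2]. Erdős and Hajnal asked whether $\mathrm{EH}(\aleph_\omega)$ can be proved without GCH [4, Problem 5].

The best result known to me is due to Garti, Hayut and Shelah [8]. They force $\mathrm{EH}(\lambda)$ with $\lambda$ strong limit and $2^\lambda>\lambda^+$ in three settings:

- with $\operatorname{cf}\lambda$ prescribed, from a supercompact cardinal;
- with $\lambda=\aleph_{\omega^2}$, from a strong cardinal;
- with $\lambda=\aleph_\omega$, from a supercompact cardinal.

We reprove all three, the last two from a weaker hypothesis.

**Theorem A.** *If a measurable cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$ is consistent, then so is*
$$\aleph_\omega\text{ is strong limit}\;+\;2^{\aleph_\omega}=\aleph_{\omega+2}\;+\;\mathrm{EH}(\aleph_\omega).$$
*The analogous statement holds for $\aleph_{\omega^2}$.*

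**Theorem B.** *Let $\kappa$ be supercompact, let $\theta<\kappa$ be an infinite regular cardinal, and let $\chi>\kappa^+$ be a cardinal. In some forcing extension, $\kappa$ is a strong limit cardinal of cofinality $\theta$, $2^\kappa\ge\chi>\kappa^+$, and $\mathrm{EH}(\kappa)$ holds.*

The failure of SCH already requires the consistency of $o(\kappa)=\kappa^{++}$ [10]. So Theorem A is an equiconsistency. This answers the first two parts of the question on consistency strength in [8]. We do not decide whether $\mathrm{EH}(\aleph_\omega)$ is a theorem of ZFC.

**What is new.** We keep one idea from [8]: pull back triangle-free graphs along $\lambda^+$ functions that escape their independent sets. For $\aleph_\omega$, the proof in [8] adds these functions by an iteration and proves an indestructibility theorem for that iteration. It then carries the functions through extender-based Prikry forcing with collapses, using the strong Prikry property and two covering arguments.

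Two observations replace these steps.

1. The functions need not be forced. They come from the same counting argument that produces the usual guiding generic.
2. The colouring can be verified just by amalgamating two conditions with the same stem.

The proof of Theorem A quotes only Facts 2 and 4 below. These are the two halves of the classical proof that SCH can fail at $\aleph_\omega$, and neither concerns colourings or scales. We use no pcf theory, no extender-based Prikry forcing, and no lemma of [8].

The $\aleph_\omega$ model of [8] also satisfies GCH below $\aleph_\omega$. Section 5 recovers this additional feature separately.

Throughout, $q\le p$ means that $q$ is stronger than $p$.

## 2. The colouring

We use the Specker graph [15, 6]. Its vertices are triples $a=\{a_0<a_1<a_2\}$ of ordinals. Two triples $a,b$ are *adjacent* if
$$a_0<a_1<b_0<a_2<b_1<b_2,$$
or if the same holds with $a$ and $b$ exchanged. A set of triples is *independent* if no two of its members are adjacent. The following properties are classical.

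**Lemma 1.** *The graph has no triangles. If $\tau$ is regular and uncountable and $I\subseteq[\tau]^3$ is independent, then $I\cap[D]^3=\varnothing$ for some club $D\subseteq\tau$. In particular, fewer than $\tau$ independent sets cannot cover $[\tau]^3$.*

*Proof.* A triangle $a,b,c$ with $a_0<b_0<c_0$ would give $a_2<b_1<c_0<a_2$.

Regard $I$ as a relation on increasing triples. Let $D$ be the club of those $\delta<\tau$ that are universes of elementary substructures of $(\tau,<,I)$. If $\delta\in D$ belongs to a set definable from parameters below $\delta$, then that set is unbounded, since otherwise it would have a bound below $\delta$.

Suppose $d\in I\cap[D]^3$. Applying this observation to $d_2,d_1,d_0$ in turn gives
$$\exists^\infty u\ \exists^\infty v\ \exists^\infty w\quad I(u,v,w),$$
where $\exists^\infty$ means "for unboundedly many ordinals below $\tau$". We can therefore choose successively $a_0<a_1<b_0<a_2<b_1<b_2$ with $a,b\in I$. This contradicts independence. ∎

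Let $\theta$ be an infinite cardinal and $R=\{r_\gamma:0<\gamma<\theta\}$. Suppose that $t_\alpha(r)$ is a triple for each $\alpha<\lambda^+$ and $r\in R$. The *associated colouring* $c:[\lambda^+]^2\to\theta$ is
$$c(\alpha,\beta)=\text{the least }\gamma>0\text{ such that }t_\alpha(r_\gamma)\text{ and }t_\beta(r_\gamma)\text{ are adjacent},$$
with $c(\alpha,\beta)=0$ if there is no such $\gamma$.

By Lemma 1, $c$ has no monochromatic triangle of nonzero colour. In each application we need only show that its $0$-homogeneous sets are bounded in $\lambda^+$.

## 3. Proof of Theorem A

### The ground model

Start with a model $V_0$ of GCH having a $(\kappa,\kappa^{++})$-extender ultrapower $j:V_0\to M_0$ such that $M_0$ is closed under $\kappa$-sequences and $(\kappa^{++})^{M_0}=\kappa^{++}$. Under GCH, a $(\kappa+2)$-strong cardinal provides such an embedding. Gitik [9] obtains such a model from $o(\kappa)=\kappa^{++}$.

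Since $j$ is an extender ultrapower,
$$j(\kappa)=\{j(f)(\xi): f\in({}^\kappa\kappa)^{V_0},\ \xi<\kappa^{++}\}.\tag{1}$$

**Fact 2** (Woodin; see [2, §25]). *There is a generic extension $V$ of $V_0$, preserving $\kappa^+$ and $\kappa^{++}$, in which $2^\kappa=\kappa^{++}$ and $j$ extends to an elementary embedding $j:V\to M\supseteq M_0$ definable in $V$.*

Work in $V$. Let $U=\{X\subseteq\kappa:\kappa\in j(X)\}$, and let $i:V\to N$ be the ultrapower by this normal measure. "Almost all" refers to $U$. Put
$$\mathbb C(\rho,\sigma)=\operatorname{Col}(\rho^{+4},<\sigma).$$

**Lemma 3.**

(a) *There is an $N$-generic filter $K\subseteq\mathbb C(\kappa,i(\kappa))^N$.*

(b) *There are triples $t_\alpha(\rho)\in[\rho^{+3}]^3$, for $\alpha<\kappa^+$ and inaccessible $\rho<\kappa$, with the following property. If $I_\rho\subseteq[\rho^{+3}]^3$ is independent for almost all $\rho$, then every sufficiently large $\alpha<\kappa^+$ satisfies*
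$$t_\alpha(\rho)\notin I_\rho\quad\text{for almost all }\rho.$$

Part (a) is standard. We include it because one count proves both parts.

*Proof.* Fix a bijection $e:\kappa\to V_\kappa$. Given $g:\kappa\to V_\kappa$, apply (1) to the ordinal $j(e^{-1}\circ g)(\kappa)$. This gives $f\in({}^\kappa\kappa)^{V_0}$ such that
$$g(\rho)\in(e\circ f)[\rho^{++}]\quad\text{for almost all }\rho.$$
There are only $\kappa^+$ such functions $f$. So $i(V_\kappa)$ is covered by the $\kappa^+$ sets $[\rho\mapsto(e\circ f)[\rho^{++}]]_U$.

Enumerate these sets, and let $X_\alpha$ be the union of the first $\alpha$ of them. Since $N$ is closed under $\kappa$-sequences, we obtain an increasing union
$$i(V_\kappa)=\bigcup_{\alpha<\kappa^+}X_\alpha,\qquad X_\alpha\in N,\qquad N\models|X_\alpha|\le\kappa^{++}.$$

(a) In $N$ the collapse is $i(\kappa)$-cc, so each of its maximal antichains in $N$ belongs to some $X_\alpha$. Choose a decreasing sequence $\langle q_\alpha:\alpha<\kappa^+\rangle$ such that $q_\alpha$ extends a member of every maximal antichain in $X_\alpha$. This is possible because proper initial segments of the sequence lie in $N$, where the collapse is $\kappa^{+4}$-closed. Let $K$ be the filter generated by the sequence.

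(b) By Lemma 1 in $N$, some triple in $([\kappa^{+3}]^3)^N$ lies outside all the independent sets that belong to $X_\alpha$. Let $t_\alpha$ represent such a triple. Given the sets $I_\rho$, the independent set $[\rho\mapsto I_\rho]_U$ belongs to $X_\alpha$ for all sufficiently large $\alpha$. Łoś's theorem finishes the proof. ∎

### The forcing

Let $\mathbb P$ be the usual Prikry forcing with collapses guided by $K$. A condition is a pair $(s,F)$ as follows.

- The *stem* $s$ is a sequence $\langle\rho_0,q_0,\dots,\rho_n,q_n\rangle$. Here $\rho_0=\omega$, and $\rho_1<\dots<\rho_n$ are inaccessibles below $\kappa$. Also $q_k\in\mathbb C(\rho_k,\rho_{k+1})$ for $k<n$, and $q_n\in\mathbb C(\rho_n,\kappa)$.
- The domain of $F$ belongs to $U$ and consists of inaccessibles $\rho>\rho_n$ such that $q_n\in\mathbb C(\rho_n,\rho)$.
- $F(\rho)\in\mathbb C(\rho,\kappa)$ for every $\rho\in\operatorname{dom}F$, and $[F]_U\in K$.

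To extend a condition, one may strengthen the $q_k$, append finitely many pairs $\rho,q$ with $\rho\in\operatorname{dom}F$ and $q\le F(\rho)$, shrink the domain of $F$, and strengthen its values.

**Fact 4** (Magidor [13], in the form due to Woodin; see [9, 1] and the exposition [11]). *For any normal measure $U$ and guiding generic $K$ as above, $\mathbb P$ is $\kappa^+$-cc and forces that $\kappa$ is a strong limit cardinal equal to $\aleph_\omega$. With $\rho^{+\omega+1}$ in place of $\rho^{+4}$, the same holds with $\aleph_{\omega^2}$.*

(Presentations differ in the fixed successor of $\rho$ at which the collapses start. This affects only the list of surviving cardinals below $\kappa$.)

Since $|\mathbb P|\le 2^\kappa$, the chain condition shows that $2^\kappa=\kappa^{++}$ still holds in the extension. There, let $R=\{\rho_n:0<n<\omega\}$ be the set of Prikry points. Let $c:[\kappa^+]^2\to\omega$ be the colouring associated with $R$ and the functions $t_\alpha$ of Lemma 3.

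### There is no unbounded $0$-homogeneous set

Suppose that $p$ forces $\dot A\subseteq\kappa^+$ to be unbounded and $0$-homogeneous. There are only $\kappa$ stems. So in $V$ there are an unbounded $S\subseteq\kappa^+$, a single stem $s$, and conditions
$$p_\alpha=(s,F_\alpha)\le p\quad\text{with}\quad p_\alpha\Vdash\alpha\in\dot A\qquad(\alpha\in S).$$

**Claim.** *Let $\alpha,\beta\in S$. If $F_\alpha(\rho)$ and $F_\beta(\rho)$ are defined and compatible, then $t_\alpha(\rho)$ and $t_\beta(\rho)$ are not adjacent.*

*Proof.* We may assume $\alpha\ne\beta$. Append the pair $\rho,\ F_\alpha(\rho)\cup F_\beta(\rho)$ to $s$. Since $K$ is a filter, the pointwise union of $F_\alpha$ and $F_\beta$, restricted to a suitable set in $U$, completes this stem to a common extension of $p_\alpha$ and $p_\beta$. This extension forces both $\rho\in R$ and $c(\alpha,\beta)=0$. ∎

For inaccessible $\rho<\kappa$, let $\dot G_\rho$ name the generic filter of $\mathbb C(\rho,\kappa)$. Consider the $\mathbb C(\rho,\kappa)$-name
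$$\dot I_\rho=\{t_\alpha(\rho):\alpha\in S,\ \rho\in\operatorname{dom}F_\alpha,\ F_\alpha(\rho)\in\dot G_\rho\}.$$
By the Claim, it is forced to be an independent subset of $[\rho^{+3}]^3$. The collapse is $\rho^{+4}$-closed, so the set $E_\rho$ of conditions that decide $\dot I_\rho$ completely is dense.

The generic filter $K$ meets $[\rho\mapsto E_\rho]_U$. Hence in $V$ there are a function $F$ with $[F]_U\in K$ and independent sets $I_\rho$ such that
$$F(\rho)\Vdash\dot I_\rho=\check I_\rho\quad\text{for almost all }\rho.$$

Now take any $\alpha\in S$. Both $[F]_U$ and $[F_\alpha]_U$ lie in $K$, so $F(\rho)$ and $F_\alpha(\rho)$ are compatible for almost all $\rho$. Their union forces $t_\alpha(\rho)\in\dot I_\rho=\check I_\rho$. Thus
$$t_\alpha(\rho)\in I_\rho\quad\text{for almost all }\rho.$$
As $S$ is unbounded, this contradicts Lemma 3(b).

So $c$ witnesses $\mathrm{EH}(\aleph_\omega)$. Replacing $\rho^{+4}$ by $\rho^{+\omega+1}$ in the definition of $\mathbb C$ gives the result for $\aleph_{\omega^2}$, with the same proof. Theorem A is proved. ∎

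## 4. Proof of Theorem B

**The ground model.** Make the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing [12], starting the preparation above $\theta$. Add $\chi$ Cohen subsets of $\kappa$. Then iterate $\kappa$-Hechler forcing for $\kappa^+$ steps with supports of size $<\kappa$. These two standard forcings are $\kappa$-directed closed and $\kappa^+$-cc (for the iteration, see [3]). In the resulting model, $\kappa$ is supercompact and $2^\kappa\ge\chi>\kappa^+$.

Let $C_\alpha$ be the club of limit ordinals below $\kappa$ that are closed under the $\alpha$-th Hechler function. Any club $D\subseteq\kappa$ appears at a bounded stage of the iteration, and every later Hechler function eventually dominates $\xi\mapsto\min(D\setminus(\xi+1))$. Therefore $C_\alpha\setminus D$ is bounded in $\kappa$ for all sufficiently large $\alpha<\kappa^+$.

Let $t_\alpha(\rho)$ consist of the first three elements of $C_\alpha$ above $\rho$. We have the following analogue of Lemma 3(b).

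$(*)$ *If $I_\rho\subseteq[\kappa]^3$ is independent for each $\rho<\kappa$, then every sufficiently large $\alpha<\kappa^+$ satisfies $t_\alpha(\rho)\notin I_\rho$ for all sufficiently large $\rho<\kappa$.*

Indeed, Lemma 1 gives clubs $D_\rho$ with $[D_\rho]^3\cap I_\rho=\varnothing$. Let $D$ be their diagonal intersection. Whenever $C_\alpha\setminus D\subseteq\rho$, we have $t_\alpha(\rho)\subseteq D\setminus(\rho+1)\subseteq D_\rho$.

**The forcing.** Use Prikry forcing if $\theta=\omega$, and Magidor forcing [14], with all points above $\theta$, otherwise. These forcings preserve cardinals, keep $\kappa$ strong limit, and give it cofinality $\theta$ by adding an increasing cofinal $\theta$-sequence. A condition consists of a stem, which fixes finitely many terms of the sequence, together with measure-one sets of permitted values for the other terms.

Let $R$ be the range of the generic sequence. Let $c:[\kappa^+]^2\to\theta$ be the colouring associated with $R$ and the $t_\alpha$.

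Suppose that $p$ forces $\dot A$ to be unbounded and $0$-homogeneous. As before, find an unbounded $S\subseteq\kappa^+$ and conditions $p_\alpha\le p$, for $\alpha\in S$, that have the same stem and force $\alpha\in\dot A$. Let $\gamma<\theta$ be the least index above all the indices in that stem. Let $B_\alpha$ be the set of values that $p_\alpha$ permits at $\gamma$. It is unbounded in $\kappa$.

If $\rho\in B_\alpha\cap B_\beta$, then $p_\alpha$ and $p_\beta$ have a common extension whose $\gamma$-th term is $\rho$. To obtain it, intersect their measure-one sets and remove $\rho+1$ from the sets at later indices. It follows that
$$I_\rho=\{t_\alpha(\rho):\alpha\in S,\ \rho\in B_\alpha\}$$
is independent for each $\rho<\kappa$. But $t_\alpha(\rho)\in I_\rho$ for every $\alpha\in S$ and every $\rho\in B_\alpha$, contradicting $(*)$. ∎

## 5. Supplement: GCH below $\aleph_\omega$

The same colouring gives a ZFC criterion with no assumptions on cardinal arithmetic.

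**Proposition 5.** *Let $\theta=\operatorname{cf}\lambda<\lambda$, and let $\langle\tau_\gamma:\gamma<\theta\rangle$ be an increasing sequence of regular cardinals above $\theta$ with supremum $\lambda$. Suppose there are clubs $C^\xi_\gamma\subseteq\tau_\gamma$, for $\xi<\lambda^+$ and $\gamma<\theta$, with the following property: for every sequence of clubs $D_\gamma\subseteq\tau_\gamma$, some $\xi$ satisfies $C^\xi_\gamma\subseteq D_\gamma$ for unboundedly many $\gamma$. Then $\mathrm{EH}(\lambda)$ holds.*

*Proof.* Write each $\alpha<\lambda^+$ as an increasing union $\bigcup_{\gamma<\theta}u_{\alpha\gamma}$ with $|u_{\alpha\gamma}|<\tau_\gamma$. Choose $t_\alpha(\gamma)\in[\tau_\gamma]^3$ contained in $C^\xi_\gamma$ for all $\xi\in u_{\alpha\gamma}$. Take the associated colouring, with $R=\theta$.

Let $A$ be $0$-homogeneous. Each set $\{t_\alpha(\gamma):\alpha\in A\}$ is independent, so it misses $[D_\gamma]^3$ for some club $D_\gamma\subseteq\tau_\gamma$. Choose $\xi$ for these clubs as in the hypothesis. If $\alpha>\xi$, then $t_\alpha(\gamma)\subseteq C^\xi_\gamma\subseteq D_\gamma$ for some $\gamma$, and hence $\alpha\notin A$. So $A$ is bounded. ∎

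In their work on the ultrafilter number, Garti, Gitik and Shelah [7, Theorem 2.3 and its proof] construct, from hypotheses well below a supercompact cardinal, a model with these properties:

- GCH holds below $\aleph_\omega$, and $2^{\aleph_\omega}=\aleph_{\omega+2}$.
- There are uniform normal filters $\mathscr D_n$ on uncountable regular cardinals $\tau_n$ increasing to $\aleph_\omega$ such that $(\prod_n\mathscr D_n,\supseteq)$ has a cofinal family of size $\aleph_{\omega+1}$ modulo a nonprincipal ultrafilter on $\omega$.

A uniform normal filter contains every club. So the closures of the sets in this cofinal family satisfy the hypothesis of Proposition 5. Hence $\mathrm{EH}(\aleph_\omega)$ holds in that model, in which GCH first fails at $\aleph_\omega$. Theorems A and B do not depend on [7].
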